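\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\sig}{\operatorname{sig}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\pf}{\noindent\textit{Proof.} }

\begin{document}
\title{Gaussian nodal statistics on almost all sparse quantum graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the number of nodal domains on quantum graphs with rationally independent bond lengths. Its distribution is conjectured to become Gaussian as the number $\beta$ of independent cycles grows, and this has been proved for a few special families. We prove it for almost every connected graph with $V$ vertices when $\beta\to\infty$ and $\beta/V\to0$, uniformly in the lengths. The variance is $(1+o(1))\beta/4$. The result follows from an estimate in terms of three combinatorial parameters of the graph. The same estimate gives a variance of order $\beta$ for graphs built on expanders, with $\beta$ proportional to $V$.
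\end{abstract}

\section{Introduction -- the kernel of a quantum graph}

The statistics of nodal domains were proposed in \cite{BGS} as a signature of the underlying classical dynamics. On a quantum graph with $\beta$ independent cycles, the number $\nu_n$ of nodal domains of a generic $n$'th eigenfunction lies between $n-\beta$ and $n$ \cite{GSW,Ber}. Gnutzmann, Smilansky and Weber \cite{GSW} argued, under independence assumptions, that its fluctuations are Gaussian on large well connected graphs.

Alon, Band and Berkolaiko showed that $\nu_n-n$ has a limiting distribution \cite{ABB1}. They conjectured that this distribution becomes Gaussian, with variance of order $\beta$, along every sequence of graphs with $\beta\to\infty$ \cite{ABB2}. They proved this for graphs with disjoint cycles, for stowers (loops and tails at one vertex) and for mandarins (parallel bonds between two vertices). The recent review \cite{BG} still states it as a conjecture. For matrices, the case of disjoint cycles is treated in \cite{AG}, and a non-Gaussian limit is found in \cite{AMU}.

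No graph in these three families contains even a subdivided tetrahedron. Here we prove both parts of the conjecture for almost all connected graphs in the range $1\ll\beta\ll V$. The cycles of the graphs we treat may be interlocked like those of an expander. We do not prove the conjecture for all graphs, and the method says nothing about well connected ones.

The mechanism is Anderson localization. The trees which hang on a cycle scatter the wave, so that its amplitude varies over many orders of magnitude. We write the nodal count as a sum of signs, and order these by the local amplitude of the eigenfunction. In this order they behave like martingale differences, although the order itself depends on all the variables.

Several of the tools are borrowed. Spectral averages are taken as in \cite{BaGa,ABB1,ABB2}, and the idea of reflecting part of a graph comes from \cite{ABB1}. We use the cavity construction of \cite{AAT}, the random phase chain of \cite{ATAF}, fractional moments \cite{AM} in their unitary form \cite{Joye}, McLeish's product \cite{McL}, and the kernel configuration model of \cite{PW}.

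This section closes with the definitions. Section~\ref{s2} states the general theorem and reduces the counting to the kernel of the graph. Section~\ref{s3} contains the estimates on waves, and section~\ref{s4} completes the proof. Random graphs are treated in section~\ref{s5}. Four elementary bounds are proved in Appendix~A.

\medskip

Let $\mathcal G$ be a finite connected graph with $V$ vertices, $B$ bonds and $\beta=B-V+1\ge2$. The bond lengths $L_j$ are rationally independent. We consider $-d^2/dx^2$ with Neumann conditions: continuity, and vanishing sum of the outgoing derivatives at each vertex. Vertices of valence two have no effect and are suppressed. Loops and parallel bonds are allowed.

An eigenfunction is \emph{generic} if its eigenvalue is simple and it vanishes at no vertex. Its \emph{nodal surplus} $\sigma_n$ is its number of zeros minus $n-1$. For large $n$,
\[
\nu_n-n=\sigma_n-\beta .
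\]
We write $\sigma$ for a random variable distributed according to the limiting frequencies of $\sigma_n$ among the generic eigenfunctions. These frequencies exist, and $\E\sigma=\beta/2$ \cite{ABB1}.

Removing leaves repeatedly leaves the \emph{core} of $\mathcal G$. Vertices with valence at least three in the core are called \emph{junctions}. The chains of the core which join them are called \emph{links}. Junctions and links form a multigraph, the \emph{kernel}. It has at most $2\beta$ junctions and at most $3\beta$ links, and the links outnumber the junctions by $\beta-1$. We denote by $d_v$ the valence of the junction $v$ in $\mathcal G$, and by $\ell_e$ the number of interior vertices of the link $e$. Each of these vertices carries at least one tree.

A \emph{path} $\gamma$ is a self-avoiding path in the kernel, possibly a single junction. For $K\ge1$ put
\[
w_K(\gamma)=\prod_{v\in\gamma}d_v^{K}\prod_{e\in\gamma}{\rm e}^{-\ell_e/K}.
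\]
Let $Z_e$ be the sum of $w_K(\gamma)$ over the paths which join the ends of $e$ without using $e$. The three parameters are
\[
W=\frac1\beta\sum_\gamma w_K(\gamma),\qquad Z=\sum_eZ_e,\qquad \varepsilon=\frac1\beta\sum_e\frac1{1+\ell_e}.
\]
They measure the branching of the kernel, its short cycles, and the proportion of short links. They do not involve the lengths $L_j$.

\section{Nodal domains on the kernel}\label{s2}

\begin{theorem}\label{t1}
There are absolute constants $K$ and $c>0$ with the following property. Let $W\le W_0$, and put $\delta=\varepsilon^c+\beta^{-c}+Z\beta^{-1/4}$. Then, for all rationally independent lengths and all real $s$,
\[
\Big|2\sqrt{\Var\sigma/\beta}-1\Big|\le C\delta,\qquad
\Big|\E\,{\rm e}^{is(2\sigma-\beta)/\sqrt\beta}-{\rm e}^{-s^2/2}\Big|\le C_s\delta .
\]
Here $C$ depends only on $W_0$, and $C_s$ only on $W_0$ and $s$.
\end{theorem}

The main application, to almost all sparse graphs, is Theorem~\ref{t2} in section~\ref{s5}. The following one is immediate.

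\begin{corollary}
Take a connected graph with valences between $3$ and $d$ and with girth $g$. Insert $\ell$ vertices in each bond and attach a tree to each of them. If $\ell\ge\ell_0(d)$ and $(g-1)\ell\ge2K\log\beta$, then both errors in Theorem~\ref{t1} are $O(\ell^{-c}+\beta^{-c})$.
\end{corollary}

Indeed, the paths with $r$ links from a given junction have total weight at most $d^K(d^{K+1}{\rm e}^{-\ell/K})^r$, so $W$ and $Z$ are bounded in terms of $d$. The Ramanujan graphs of \cite{LPS} have girth of order $\log\beta$. For them a fixed large $\ell$ gives $\beta/5\le\Var\sigma\le\beta/3$ for large $\beta$, and any $\ell\to\infty$ gives the Gaussian limit.

\subsection{Spectral averages}

Put $\theta_j=kL_j$ modulo $2\pi$, and measure distances in units of $1/k$. We use three facts from \cite[section 3 and appendix A]{ABB1}.
\begin{itemize}
\item The generic eigenfunctions are equidistributed on the generic part of the secular manifold in the $\theta$-torus, with respect to the measure $\sum_jL_jn_j\,dS$, where $n$ is the unit normal.
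\item The component $n_j$ is proportional to the squared amplitude on the bond $j$. It is therefore positive.
\item Up to a set of density zero, the only non-generic eigenfunctions are those supported on a single loop.
\end{itemize}
Since $n_o\,dS=\prod_{j\ne o}d\theta_j$, the law of $\sigma$ is a convex combination of its laws under measures $\PP_o$, one for each bond $o$ (compare \cite{ABB2}). These measures have the same null sets, and are described as follows.

The $\theta_j$ with $j\ne o$ are independent and uniform. Replace $o$ by two leads, and let $S^o$ be the resulting $2\times2$ scattering matrix. Let $J$ exchange the leads. Choose at random one of the two unit eigenvectors $\alpha$ of $JS^o$. If $o$ is a loop, always choose the symmetric one. The eigenvalue fixes $\theta_o$, and the eigenfunction $\psi$ is the solution with incoming amplitudes $\alpha$. It is real up to a constant phase, which we remove when taking signs.

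It suffices to prove Theorem~\ref{t1} under each $\PP_o$, with $\E(\sigma-\beta/2)^2$ in place of the variance. We fix $o$ from now on.

\subsection{Counting on the kernel}

Let $\phi$ be the vector of vertex values of $\psi$. Let $H$ be the matrix of the quadratic form
\[
\sum_{j=[i,l]}\Big((f_i^2+f_l^2)\cot\theta_j-\frac{2f_if_l}{\sin\theta_j}\Big),
\]
so that $H\phi=0$. Split the form domain of the operator into the functions which vanish at all vertices and the solutions on the bonds. This gives $n-1=\sum_j\lfloor kL_j/\pi\rfloor+n_-(H)$, where $n_-$ counts negative eigenvalues. The bond $j=[i,l]$ carries $\lfloor kL_j/\pi\rfloor$ zeros, and one more if $c_j=\phi_i\phi_l/\sin\theta_j$ is negative. Writing $\sig=n_+-n_-$, we get
\[
2\sigma-\beta=\sig H-\sum_j\sign c_j .
\]

The matrix $(\phi_iH_{il}\phi_l)$ is the Laplacian with conductances $c_j$. We apply Gaussian elimination to it. Eliminating a leaf removes one conductance and gives an equal pivot. Eliminating a vertex of valence two replaces $c_1,c_2$ by $c_1c_2/(c_1+c_2)$ and gives the pivot $c_1+c_2$. These two numbers have the same sum of signs as $c_1,c_2$. The right hand side is therefore unchanged when all vertices but the junctions are eliminated.

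Call an end of a link a \emph{port}. Let the link $e$ have ports $\eta,\eta'$ at the junctions $v,v'$, and let $p_\eta$ be the derivative of $\psi$ into the link. Then
\[
p_\eta=a_\eta\phi_v+b_e\phi_{v'},\qquad q_v\phi_v+\sum_{\eta\text{ at }v}p_\eta=0 ,
\]
where $a_\eta,b_e$ depend on the link with its trees, and $q_v$ is the sum of the logarithmic derivatives into the trees at $v$. Write these equations as $-h\phi=0$. The matrix $h$ is the Schur complement of $H$ on the junctions, and
\begin{equation}\label{count}
2\sigma-\beta=\sig h-\sum_e\sign(b_e\phi_v\phi_{v'}).
\end{equation}

We now split each term of the sum. Given two real numbers $\tilde m_\eta,\tilde m_{\eta'}$, define at both ports
\begin{equation}\label{linkv}
g_\eta=a_\eta+\tilde m_\eta,\qquad m_\eta=a_\eta-b_e^2/g_{\eta'},
\end{equation}
\begin{equation}\label{inputs}
u_\eta=p_\eta-m_\eta\phi_v,\qquad \tilde u_\eta=-p_\eta-\tilde m_\eta\phi_v,\qquad
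\tau_\eta=-\sign(m_\eta+\tilde m_\eta).
\end{equation}
Later $u_\eta$ will be the wave which reaches the port through the link, and $\tilde u_\eta$ the wave which reaches it through the junction. We call $\eta$ \emph{dominant} if $|u_\eta|>|\tilde u_\eta|$, and let $D_\eta$ be the indicator of this event. With $G=g_\eta g_{\eta'}-b_e^2$, put
\[
X_e=(1-D_\eta-D_{\eta'})\sign(b_eG\tilde u_\eta\tilde u_{\eta'}),\qquad
\iota_e=-2\sign(g_\eta)\,\mathbf 1\{0<g_\eta g_{\eta'}<b_e^2\}.
\]

\begin{lemma}\label{split}
Suppose that $g_\eta,g_{\eta'},G\neq0$, and that $|u|\ne|\tilde u|$ at both ports. Then
\[
\sign(b_e\phi_v\phi_{v'})=X_e+D_\eta\tau_\eta+D_{\eta'}\tau_{\eta'}+\iota_e .
\]
\end{lemma}

\pf We drop the indices and mark the second port by a prime. The definitions give
\begin{equation}\label{transfer}
u=-(b/g')\,\tilde u',\qquad G\phi=-(g'\tilde u-b\tilde u'),\qquad \tau=-\sign(Gg'),
\end{equation}
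and the same with the ports exchanged. The left hand side is thus the sign of $b(g'\tilde u-b\tilde u')(g\tilde u'-b\tilde u)$.

If neither port is dominant, then $b^2<|gg'|$, so $\iota=0$ and the sign is $X_e$. If only $\eta$ is dominant, the sign is $-\sign g$. This equals $\tau+\iota$ in each of the cases $gg'>b^2$, $0<gg'<b^2$ and $gg'<0$. If both ports are dominant, then $b^2>|gg'|$. The sign is $\sign(b\tilde u\tilde u')=X_e$, and $\tau+\tau'=\sign g+\sign g'=-\iota$. $\Box$

\section{Waves on the kernel}\label{s3}

A \emph{node} is a junction or a link, together with its trees. Nodes meet at ports, and each node $x$ has a unitary symmetric scattering matrix $S_x$. The node which contains the bond $o$ is also called $o$. It carries the two leads in addition to its ports.

Adding an independent uniform angle to $\theta_j$ does not change its law, and on the bond $o$ it only changes the phase of a lead. We may therefore insert an independent uniform phase $z_\eta$ at each port, and count it with either of the two nodes. Unless stated otherwise we count it with the link. For a link $e\ne o$,
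\[
S_e=\begin{pmatrix}z_\eta&0\\0&z_{\eta'}\end{pmatrix}
\begin{pmatrix}\sqrt{1-t_e^2}&t_e\\t_e&-\sqrt{1-t_e^2}\end{pmatrix}
\begin{pmatrix}z_\eta&0\\0&z_{\eta'}\end{pmatrix},
\]
where the phases are independent of the transmission $t_e\in(0,1]$. We measure amplitudes by
\[
A_\eta=(|\phi_v|^2+|p_\eta|^2)^{1/2},\qquad A_v=\max_{\eta\text{ at }v}A_\eta,\qquad A_e=\min(A_v,A_{v'}).
\]

The constants $C$ and $c$ may change from line to line. All exponents are absolute. We write $X\prec Y$, or $Y\succ X$, if
\[
\PP(|X|>T|Y|)\le Cd^CT^{-c}+C\beta^{-10}\qquad\text{for all }T\ge1 ,
\]
where $d$ is the largest valence of a junction of the nodes concerned. This relation is transitive, and is preserved by sums over ports and by products of boundedly many factors. An event of probability $O(\beta^{-10})$ is called \emph{negligible}.

Let $h^\circ$ be $h$ with the junctions of the node $o$ deleted. It does not depend on $\theta_o$. The following lemma is proved in Appendix~A.

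\begin{lemma}\label{basic}
(a) For a link $e\neq o$ we have $t_eA_{\eta'}\le2A_\eta$ and $\E\,t_e^{1/2}\le2{\rm e}^{-c\ell_e}$. For every interval $I$,
\[
\PP(\log t_e\in I)\le C(1+|I|)(1+\ell_e)^{-1/2}.
\]
(b) If $Y$ is a contraction and $\lambda$ is uniform on the unit circle, each entry of $(1-\lambda Y)^{-1}$ has a moment of order $1/2$ bounded by an absolute constant.

\noindent(c) If $o$ is not a loop, the inverse distance between the eigenvalues of $JS^o$ is $\prec1$.

\noindent(d) The entries of the inverse of any principal submatrix of $h^\circ$ are $\prec1$.
\end{lemma}

Closing a set of ports produces an inverse $(1-Y)^{-1}$, where $Y$ is a contraction. Multiplying the phases of these ports by a common factor $\lambda$ multiplies $Y$ by $\lambda^2$. By (b), all such inverses are $\prec1$, and we use this without further comment. For example $|b_e|=2t_e/|\det(1+S_e)|\prec t_e$.

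\subsection{Sums over paths}

The exponent $K$ will be enlarged a bounded number of times, and Theorem~\ref{t1} refers to its last value. The sum of $\prod_{v\in\gamma}d_v^{-2}$ over the paths from a given junction is at most $1$. Hence, by Jensen's inequality for $r\ge1$ and subadditivity for $r<1$,
\begin{equation}\label{power}
\Big(\sum w_K(\gamma)\Big)^r\le\sum w_{K'}(\gamma)
\end{equation}
for any family of paths from one junction, where $K'$ depends only on $K$ and $r>0$.

Let $w(x,y)$ be the sum of the weights of the paths from a junction of $x$ to a junction of $y$. Let $\varpi(x)$ be the sum over all paths from a junction of $x$. It dominates the valences at $x$. By (\ref{power}),
\begin{equation}\label{rows}
\sum_x\varpi(x)^C\le C\beta,\qquad\text{and hence}\qquad\max_x\varpi(x)^C\le C\beta^{1/16},
\end{equation}
for every fixed exponent.

If the node $o$ is a link, we replace $\ell_o$ by $0$ in the weights. A path through $o$ consists of two paths from its ends. By (\ref{rows}), the replacement adds $O(1)$ to $W$ and $O(\beta^{1/16})$ to $Z$, and it adds at most $1/\beta$ to $\varepsilon$. This does not affect the theorem.

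Put $T_e=\min(1+\ell_e,\beta)$, and let $\varepsilon_x$ be the maximum of $1/T_e$ over the links which meet a junction of $x$. Two nodes \emph{touch} if they have a junction in common. Define
\[
\omega(x,y)=w(x,o)w(o,y)+\begin{cases}\varepsilon_x+\varepsilon_y&\text{if $x$ and $y$ touch},\\ w(x,y)&\text{otherwise.}\end{cases}
\]
All our errors will be bounded by means of
\begin{equation}\label{master}
\sum_{x,y}\big(\varpi(x)\varpi(y)\big)^C\omega(x,y)^c\le C\delta\beta ,
\end{equation}
where the exponent in $\delta$ is chosen small enough.

To prove (\ref{master}), note that $\sum_v\varepsilon_v\le2\varepsilon\beta+C$. The Cauchy--Schwarz inequality and (\ref{rows}) give $\sum_x\varpi(x)^C\varepsilon_x^c\le C\delta\beta$. They also give the required bound for touching pairs, since $x$ touches at most $C\varpi(x)$ nodes. For the other pairs each path contains a first link. This gives $\sum_yw(x,y)^c\le C\varpi(x)\varepsilon_x$, and we use $2\varpi(x)\varpi(y)\le\varpi(x)^2+\varpi(y)^2$. The terms through $o$ contribute $O(\beta^{1/2})$ by (\ref{rows}).

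\subsection{Decay of the transmission}

Replace the node $x$ and the bond $o$ by leads. The waves $\xi$ which enter $x$ and the waves $\zeta$ which leave it satisfy
\begin{equation}\label{ext}
\xi=R^x\zeta+U\alpha,\qquad \zeta=S_x\xi .
\end{equation}
Here $R^x$ and $U$ are blocks of a unitary symmetric matrix which does not depend on $S_x$.

\begin{lemma}\label{decay}
Let the bond $o$, and possibly one or two nodes, be replaced by leads. A unit wave injected at the node $x$ produces amplitudes $\prec w(x,y)$ at the node $y$. The off-diagonal entries of $R^x$ are $\prec Z_e$ if $x$ is the link $e$, and $\prec\sum_{e\ni v}Z_e$ if $x$ is the junction $v$.
\end{lemma}

\pf Assign fixed contractions to all the nodes, and average over the port phases only. The waves which enter the junctions are given by a resolvent $\Gamma=(1-S_{\rm links}S_{\rm junctions})^{-1}$. Let $\Gamma_{v_1v}$ be its block from the ports of $v$ to those of $v_1$. We claim that
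\begin{equation}\label{saw}
\E\|\Gamma_{v_1v}\|^{1/2}\le\sum_{\gamma:\,v\to v_1}\ \prod_{v_2\in\gamma}Cd_{v_2}^2\prod_{e\in\gamma}t_e^{1/2}.
\end{equation}
For $v_1=v$ this is Lemma~\ref{basic}(b). Otherwise, let $\Gamma'$ be the resolvent obtained by setting to zero the off-diagonal entries of the links which leave $v$. The resolvent identity gives
\[
\|\Gamma_{v_1v}\|\le\|\Gamma_{vv}\|\sum_{e=[v,v']}t_e\,\|\Gamma'_{v_1v'}\| .
\]
The blocks $\Gamma'_{v_1v'}$ do not depend on the phases at $v$. We average over these phases first, and (\ref{saw}) follows by induction on the number of links with $t_e\neq0$.

Now average over the independent $t_e$, using Lemma~\ref{basic}(a). Markov's inequality and (\ref{power}) give the first statement. For the second, apply (\ref{saw}) to the kernel without $x$. If $x$ is a junction, the wave must also cross the two links by which it leaves and returns. $\Box$

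\medskip
We fix the value of $K$ required by this lemma in the next definition, and let $M$ be a large absolute constant. A junction $v$ is \emph{clean} if
\[
w(v,o)+\sum_{e\ni v}Z_e\le\beta^{-2M}.
\]
A link is \emph{good} if both its ends are clean. A junction is \emph{good} if all its links are good.

At a clean junction or a good link, $U\prec\beta^{-M}$. By unitarity also $R^x-R^x_0\prec\beta^{-M}$, where $R_0^x$ is the diagonal matrix of the phases of the diagonal entries of $R^x$. The spare factor $\beta^{-M}$ absorbs all powers of valences. We take $M$ so large that a quantity $\prec\beta^{-M}$ exceeds a quantity $\succ1$ only on a negligible event.

Raise the left hand side of the definition to the power $1/(16M)$ and sum over $v$. By (\ref{power}), at most $C\beta^{1/8}(Z+\varpi(o))$ junctions are not clean. By (\ref{rows}), the number of ports of nodes which are not good is therefore at most
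\begin{equation}\label{bad}
N_*=C\beta^{1/4}(Z+\beta^{1/16})\le C\delta\sqrt\beta .
\end{equation}

\subsection{Changing one node}

Consider two configurations which differ only in $S_x$, and mark the second by a hat. Both are distributed as under $\PP_o$, except that we also allow $\hat t_e=0$ for a good link $x=e$. We match each eigenvector $\alpha$ with the nearer eigenvector $\hat\alpha$, and choose the phase of $\hat\alpha$ to minimize their distance. The eigenvectors form orthonormal bases, so the matching is a bijection. Ties are broken symmetrically in the two configurations.

\begin{lemma}\label{change}
Let $x\ne o$, and put $\Delta=|(\hat S_x-S_x)\xi|$.

\noindent(a) The vectors $\xi$ and $\zeta$ change by $\prec\Delta$.

\noindent(b) If $x$ is a clean junction or a good link, $\xi-R^x_0\zeta$ changes by $\prec\beta^{-M}\Delta$.

\noindent(c) The waves at another node $y$ change by $\prec\Delta\,\big(w(x,y)+w(x,o)w(o,y)\big)$.

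\noindent(d) If $x$ and $y$ share no port, $R^y$ changes by $\prec\|\hat S_x-S_x\|\,w(x,y)$. This holds also for $x=o$.
\end{lemma}

\pf First keep $\alpha$ fixed. By (\ref{ext}), $\zeta$ changes by $(1-\hat S_xR^x)^{-1}(\hat S_x-S_x)\xi\prec\Delta$. Hence $(\hat S^o-S^o)\alpha\prec\|U\|\Delta$, and $\alpha$ is an approximate eigenvector of the unitary matrix $J\hat S^o$. By Lemma~\ref{basic}(c),
\[
\hat\alpha-\alpha\prec\|U\|\Delta .
\]
If $o$ is a loop, then $\hat\alpha=\alpha$. Inserting this in (\ref{ext}) gives (a). It also gives (b), because $\xi-R_0^x\zeta=(R^x-R_0^x)\zeta+U\alpha$. The solution outside $x$ is linear in $(\zeta,\alpha)$, so Lemma~\ref{decay} gives (c).

For (d), remove both nodes. Let $Y$ be the block at $x$ of the resulting scattering matrix, and $Y_1$ its block from $y$ to $x$. The change of $R^y$ is $Y_1^T(1-\hat S_xY)^{-1}(\hat S_x-S_x)(1-YS_x)^{-1}Y_1$. Here $\|Y_1\|\le1$ and $Y_1\prec w(x,y)$. $\Box$

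\subsection{The waves which reach a junction}

A reflection coefficient ${\rm e}^{2i\vartheta}$ imposes the logarithmic derivative $\tan\vartheta$, which we call its \emph{slope}. This gives two ways to choose the numbers $m,\tilde m$ in (\ref{inputs}).

In the \emph{link version}, $\tilde m_\eta$ and $\tilde m_{\eta'}$ are the slopes of $R^e_0$, and $m_\eta$ is given by (\ref{linkv}). We use it to define $X_e$ and $\iota_e$. The variable $a_\eta$ is standard Cauchy and independent of $\tilde m_\eta$, so $1/g_\eta\prec1$. By (\ref{transfer}), $u_\eta\prec t_e\tilde u_{\eta'}$.

In the \emph{junction version}, the $m_\eta=\tan\vartheta_\eta$ are the slopes of $R^v_0$, and
\[
Q_v=q_v+\sum_{\eta\text{ at }v}m_\eta,\qquad \tilde m_\eta=Q_v-m_\eta .
\]
At a clean junction $\vartheta_\eta$ is $\arg z_\eta$ plus an angle which does not depend on the phases or the trees at $v$. Thus the $\vartheta_\eta$ are uniform, and independent of each other and of $q_v$. The variable $Q_v$ is Cauchy with scale $d_v$. The vertex condition gives
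\begin{equation}\label{kirch}
\sum_{\eta\text{ at }v}u_\eta=-Q_v\phi_v=u_\eta+\tilde u_\eta .
\end{equation}
In this version every $\tau_\eta$ equals $\tau_v=-\sign Q_v$. Let $n_v$ be the number of dominant ports at $v$, and put
\[
X_v=\tau_v(n_v-1).
\]

\begin{lemma}\label{junction}
Let $v$ be clean.

\noindent(a) At a port of a good link, the two versions of $m$ and $\tilde m$ differ by $\prec\beta^{-M}$.

\noindent(b) If the $\vartheta_\eta$ and the trees at $v$ are changed in a way which preserves $\PP_o$, the numbers $u_\eta\cos\vartheta_\eta$ change by $\prec\beta^{-M}A_v$.

\noindent(c) We have $u_\eta\prec A_v$. For each fixed choice of signs, $\sum_\eta\pm u_\eta\succ A_v$. In particular
\[
u_\eta+\tilde u_\eta\succ A_v,\qquad |u_\eta|-|\tilde u_\eta|\succ A_v .
\]
\end{lemma}

\pf (a) Cut the port open, and consider the reflection coefficients on its two sides. They can be computed from $R^v$, by closing the other ports of $v$. They can also be computed from $R^e$, by closing the other port of $e$. Replacing $R^x$ by $R^x_0$ changes them by $\prec\beta^{-M}$. After this replacement the two computations give the coefficients whose slopes are the two versions. The junction version of the slopes is $\prec1$, so the estimate passes to the slopes.

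(b) Count the phases with the junction. In terms of the vectors in (\ref{ext}), $u_\eta\cos\vartheta_\eta$ is the component $(\xi-R_0^v\zeta)_\eta$ times a phase which depends only on the exterior. Since $\Delta\prec A_v$, the claim follows from Lemma~\ref{change}(b).

(c) By (\ref{inputs}) and (\ref{kirch}), $u_\eta\prec A_v\prec\max_\eta|u_\eta\cos\vartheta_\eta|$. Resample the phases and the trees at $v$ independently, and let $f_\eta$ be the resulting values of $u_\eta\cos\vartheta_\eta$. Up to a common phase they are independent of the original $\vartheta_\eta$. By (b),
\[
\sum\pm u_\eta-\sum\pm f_\eta/\cos\vartheta_\eta\prec\beta^{-M}A_v,\qquad A_v\prec\max|f_\eta| .
\]
The variable $1/\cos\vartheta$ lies in an interval of length $r$ with probability at most $C\sqrt r$. Apply this at the port with the largest $|f_\eta|$. The last assertion follows from $\big||u|-|\tilde u|\big|=\min(|u+\tilde u|,|u-\tilde u|)$. $\Box$

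\medskip
By (a) and (c), the two versions give the same $D_\eta$ and $\tau_\eta$ outside a negligible event. The next lemma says that a junction is usually fed through only one of its links.

\begin{lemma}\label{ties}
Let $x$ be a good node. Outside an event of probability $C\varpi(x)^C\varepsilon_x^c$ the following hold.

\noindent(a) If $x=v$ is a junction, then $n_v=1$.

\noindent(b) If $x=e$ is a link, at most one of its ports is dominant. If moreover $X_e\ne0$, then $t_e(A_\eta+A_{\eta'})\le\varepsilon_e^{c}A_e$.
\end{lemma}

\pf Let $\eta$ be the port at $v$ of a good link $e$, and write $T=T_e$. We first show that
\begin{equation}\label{alt}
\min\big(|\tilde u_\eta|,\ t_eA_{\eta'}\big)\le A_v/T
\end{equation}
outside an event of probability $Cd_v^CT^{-c}$. We may assume that $T$ is large.

Compare with the configuration in which $\hat t_e=0$. The moduli of its waves are independent of $t_e$. We have $\Delta\le Ct_e(A_\eta+A_{\eta'})\le CA_v$, and in the link version
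\begin{equation}\label{utilde}
\tilde u_\eta=-(i+\tilde m_\eta)(\xi-R^e_0\zeta)_\eta .
\end{equation}
By Lemmas \ref{basic}(a) and \ref{change}, outside an event of the stated probability we have $t_e\le T^{-3}$, $|\tilde u_\eta|\le TA_v$, and
\[
|\hat{\tilde u}_\eta-\tilde u_\eta|\le\frac{A_v}{2T},\qquad
|\hat A_{\eta'}-A_{\eta'}|\le T^{1/2}t_e(A_\eta+A_{\eta'}).
\]
If (\ref{alt}) fails, then $A_\eta\le Tt_eA_{\eta'}$, and these inequalities give
\[
cT^{-2}\le t_e\hat A_{\eta'}/|\hat{\tilde u}_\eta|\le CT .
\]
By independence and Lemma~\ref{basic}(a), this has probability at most $CT^{-1/2}\log T$. This proves (\ref{alt}).

Let $\Sigma$ be the sum in (\ref{kirch}), so that $\Sigma\succ A_v$. Recall that $u_\eta\prec t_eA_{\eta'}$. By (\ref{alt}), each $u_\eta$ at a good junction equals either $0$ or $\Sigma$, up to an error $\prec\varepsilon_vA_v$. Their sum is $\Sigma$, so exactly one is of the second kind. This port is dominant and the others are not, which proves (a).

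Two dominant ports require $b_e^2>|g_\eta g_{\eta'}|$, which is rare because $b_e\prec t_e$ and $1/g\prec1$. If neither port is dominant, then $2|\tilde u_\eta|\ge|u_\eta+\tilde u_\eta|\succ A_v$. So the second alternative in (\ref{alt}) holds at both ends. Together with $t_eA_\eta\le t_eA_v$, this gives (b). $\Box$

\section{Nodal domain statistics}\label{s4}

In this section sums are over good nodes, unless stated otherwise. Put
\[
X_L=\sum_eX_e,\qquad X_J=\sum_vX_v,\qquad
\Xi=\sum_v(\tau_v-\sign h_{vv})+\sum_e\iota_e-\Xi_0 ,
\]
where $\Xi_0=\sig h^\circ-\sum\sign h^\circ_{vv}$, with the last sum over all rows of $h^\circ$. By interlacing, $|\sig h-\sig h^\circ|\le2$. Equation (\ref{count}) and Lemmas \ref{split} and \ref{junction} show that, outside an event of probability $O(\beta^{-9})$,
\begin{equation}\label{three}
2\sigma-\beta=-X_L-X_J-\Xi+O(N_*).
\end{equation}
We shall see that $X_L$ is nearly Gaussian and that the other terms are small.

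Since $X_e^2=1-D_\eta-D_{\eta'}+2D_\eta D_{\eta'}$, we have
\[
\sum_eX_e^2=\beta-\sum_v(n_v-1)+2\sum_eD_\eta D_{\eta'}+O(N_*)
\]
outside the same event. Lemma~\ref{ties} and (\ref{master}) therefore give
\begin{equation}\label{squares}
\E\Big|\sum_eX_e^2-\beta\Big|\le C\delta\beta,\qquad \sum_v\E X_v^2\le C(\varepsilon^c+\beta^{-c})\beta .
\end{equation}
Here and below we use that $Z$ does not enter the proof of (\ref{master}).

\subsection{Ordering by amplitude}

Define the \emph{size} of a good node by
\[
N_v=\sum_{\eta\text{ at }v}|u_\eta|,\qquad N_e=\min_{\eta\in e}\big(|u_\eta|+|\tilde u_\eta|\big).
\]
By Lemma~\ref{junction}, $A_x\prec N_x\prec A_x$. Let $\kappa$ be uniform on $[0,1]$ and independent of everything else. The \emph{level} of $x$ is $\lfloor\kappa+\log N_x\rfloor$. We order the good links by decreasing level, breaking ties by a fixed numbering. We order the good junctions in the same way. For two nodes of the same kind, let $X_{y|x}=X_y$ if $y$ precedes $x$, and $X_{y|x}=0$ otherwise.

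Each good node has a \emph{flip} $F_x$. For a link, it changes the sign of one of the two port phases. For a junction, it changes the signs of the $\vartheta_\eta$ and of the $\theta_j$ in its trees. We extend it to $\alpha$ by the matching. Then $F_x$ is an involution which preserves $\PP_o$.

\begin{lemma}\label{flip}
Outside a negligible event, $F_x$ changes the sign of $X_x$ and preserves the level of $x$. For $y\ne x$ of the same kind,
\begin{equation}\label{pair}
\PP\big(X_x\ne0,\ X_{y|x}\circ F_x\ne X_{y|x}\big)\le C\big(\varpi(x)\varpi(y)\big)^C\omega(x,y)^c+C\beta^{-10}.
\end{equation}
\end{lemma}

\pf We first note that, on the event $X_e\ne0$,
\begin{equation}\label{both}
\tilde u_\eta\succ A_v\quad\text{at both ends of }e .
\end{equation}
If neither port is dominant, this is Lemma~\ref{junction}(c). If both are, that lemma and (\ref{transfer}) give $A_v\prec u_\eta\prec\tilde u_{\eta'}\prec A_{v'}$. The same holds with the ends exchanged, and (\ref{both}) follows.

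\emph{The flipped node.} The flip of a junction reverses $Q_v$. By Lemma~\ref{junction}(b), it changes each $u_\eta$ by $\prec\beta^{-M}A_v$. By Lemma~\ref{junction}(c), it preserves $n_v$ outside a negligible event.

The flip of a link reverses $b_e$, and preserves $a$ and $\tilde m$. Here $\Delta\le Ct_e(A_\eta+A_{\eta'})\le CA_e$ by Lemma~\ref{basic}(a). By (\ref{utilde}) and Lemma~\ref{change}(b), both $\tilde u$ change by $\prec\beta^{-M}A_e$. By (\ref{transfer}), so do both $|u|$. Lemma~\ref{junction}(c) and (\ref{both}) show that $X_e$ changes sign.

In both cases $\log N_x$ changes by $\prec\beta^{-M}$. Averaging over $\kappa$ shows that the level is preserved outside a negligible event.

\emph{Stability.} Every sign which enters $X_y$ is the sign of a quantity bounded from below. We have $Q_v\succ1$, $g_\eta\succ1$ and $G=g_{\eta'}(m_\eta+\tilde m_\eta)\succ1$, as well as Lemma~\ref{junction}(c) and (\ref{both}). All the slopes are $\prec1$. Hence there is a variable $\mu_y\succ1$ with the following property. Suppose that $S_y$ is fixed, that $R^y$ changes by at most $r\le\mu_y$, and that the waves at the ports of $y$ change by at most $rA_y$. Then $X_y$ is unchanged and $\log N_y$ changes by at most $r/\mu_y$. The same holds for $\tau_v$. It holds for $\iota_e$ as well, since $\iota_e$ depends only on the signs of $g_\eta,g_{\eta'},G$.

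\emph{The other nodes.} Suppose that the event in (\ref{pair}) occurs. Up to a negligible event, $X_y$ or the level of $y$ changes, and $y$ precedes $x$ in one of the two configurations. As $F_x$ is an involution, we may assume at the cost of a factor two that this is the first one. Then $N_x\le{\rm e}N_y$, and so
\[
\Delta\prec A_x\prec A_y .
\]
If $x$ and $y$ do not touch, Lemma~\ref{change}(c),(d) allows us to take $r\prec\omega(x,y)$.

If they touch, they are links. Since $X_x\ne0$, Lemma~\ref{ties}(b) improves the bound to $\Delta\prec\varepsilon_x^cA_y$, outside the event allowed there. Also $\|\hat S_x-S_x\|=2t_x\prec\varepsilon_x$. So we can take $r\prec\varpi(x)\,\omega(x,y)^c+\omega(x,y)$.

In either case, after averaging over $\kappa$, the probability of a change is at most $C\,\E\min(1,r/\mu_y)$. This gives (\ref{pair}). $\Box$

\subsection{The variance and the characteristic function}

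Let $\Phi$ be a function of the variables $X_{y|x}$ with $|\Phi|\le C\beta^2$. By the first part of Lemma~\ref{flip},
\begin{equation}\label{mart}
2\,\E[X_x\Phi]=\E\big[X_x(\Phi-\Phi\circ F_x)\big]+O\big(\varpi(x)\beta^{-8}\big).
\end{equation}
Take $\Phi=X_{y|x}$, sum over $x$ and $y$, and use (\ref{pair}) and (\ref{master}). The off-diagonal parts of $\E X_L^2$ and $\E X_J^2$ are then $O((\varepsilon^c+\beta^{-c})\beta)$. With (\ref{squares}), and after halving $c$,
\begin{equation}\label{second}
|\E X_L^2-\beta|\le C\delta\beta,\qquad \E X_J^2\le C\delta^2\beta .
\end{equation}

Next fix $s$, assume $\beta\ge s^2$, and put $\lambda=\tan(s/\sqrt\beta)$. Expanding the product in the order of the levels gives
\[
\prod_e(1+i\lambda X_e)-1=i\lambda\sum_eX_e\prod_{f\neq e}(1+i\lambda X_{f|e}).
\]
Each product on the right is bounded by $C_s$. It changes by at most $C_s|\lambda|$ when one of its arguments changes. By (\ref{mart}), (\ref{pair}) and (\ref{master}), the expectation of the right hand side is at most $C_s\lambda^2\delta\beta\le C_s\delta$ in modulus.

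On the other hand $X_e\in\{0,\pm1\}$, so that
\[
\prod_e(1+i\lambda X_e)={\rm e}^{isX_L/\sqrt\beta}\,\big(\cos(s/\sqrt\beta)\big)^{-\sum X_e^2}.
\]
By (\ref{squares}), the last factor differs from ${\rm e}^{s^2/2}$ by at most $C_s\delta$ in the mean. Therefore
\begin{equation}\label{char}
\big|\E\,{\rm e}^{isX_L/\sqrt\beta}-{\rm e}^{-s^2/2}\big|\le C_s\delta .
\end{equation}

\subsection{The spectral term}

The variable $\Xi$ does not involve the eigenfunction. It is a function of the independent data of the nodes. It changes sign under $\theta\to-\theta$, so its mean is zero. By the Efron--Stein inequality \cite{ES}, $\E\Xi^2$ is at most half the sum over all nodes $x$ of the mean squared change of $\Xi$ when $x$ is resampled.

Consider first $\Xi_0$. Resampling $x$ changes $h^\circ$ only in the block of the junctions of $x$, which has size at most two. The signature of $h^\circ$ is that of the complementary block plus that of the Schur complement. By Lemma~\ref{basic}(d) and $b_e\prec t_e$, this Schur complement differs from ${\rm diag}(h_{vv})$ by $\prec\varepsilon_x$, and $1/h_{vv}\prec1$. So $\Xi_0$ changes by a bounded amount, and it changes only with probability $C\varpi(x)^C\varepsilon_x^c$.

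Each remaining term of $\Xi$ is bounded and belongs to a good node $y$. It is non-zero only with probability $C\varpi(y)^C\varepsilon_y^c$. For $\iota_e$ this follows from $b_e\prec t_e$ and $1/g\prec1$. For $\tau_v-\sign h_{vv}$ it follows from $1/Q_v\prec1$ and
\[
Q_v+h_{vv}=\sum_\eta(m_\eta-a_\eta)\prec\varepsilon_v .
\]
This bounds the probability of a change if $y$ touches $x$. If it does not, we use Lemma~\ref{change}(d) and the stability shown in the proof of Lemma~\ref{flip}.

In all cases the probability $P_{xy}$ that the term of $y$ changes is bounded by the right hand side of (\ref{pair}). By Minkowski's inequality these terms contribute at most $C\sum_x(\sum_yP_{xy}^{1/2})^2$. We apply the Cauchy--Schwarz inequality to the inner sum, use $\sum_y\omega(x,y)^c\le C\varpi(x)+C\beta^{1/16}w(x,o)^c$, and conclude as in (\ref{master}). This gives
\begin{equation}\label{xi}
\E\Xi^2\le C\delta^2\beta .
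\end{equation}

By (\ref{bad}), (\ref{three}), (\ref{second}) and (\ref{xi}), the $L^2$ norm of $2\sigma-\beta+X_L$ is at most $C\delta\sqrt\beta$. Theorem~\ref{t1} now follows from (\ref{second}) and (\ref{char}). $\Box$

\section{Random connected graphs}\label{s5}

\begin{theorem}\label{t2}
Let $\beta\to\infty$ and $\beta/V\to0$. For a fraction $1-o(1)$ of the connected simple graphs with $V$ labelled vertices and $V+\beta-1$ bonds,
\[
\Var\sigma=(1+o(1))\frac\beta4,\qquad
\sup_r\Big|\PP\Big(\frac{\sigma-\beta/2}{\sqrt{\Var\sigma}}\le r\Big)-\int_{-\infty}^r\frac{{\rm e}^{-x^2/2}}{\sqrt{2\pi}}\,dx\Big|=o(1),
\]
uniformly over these graphs and over all rationally independent lengths.
\end{theorem}

The giant component of an Erd\H os--R\'enyi graph is uniformly distributed given its numbers of vertices and bonds. So the theorem also covers it whenever $1\ll\beta\ll V$, which is the barely supercritical range \cite{PW}.

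\medskip
\pf By Theorem~\ref{t1} and L\'evy's continuity theorem, it is enough to show that $W$ and $Z$ are bounded in probability and that $\varepsilon\to0$ in probability.

\emph{The model.} We use the kernel configuration model \cite{PW}. In this section $n$ is the number of junctions, $E=n+\beta-1$ the number of links, and $m$ the number of vertices of the core. Choose the junctions and their valences $k_v\ge3$ in the core, with weight $\prod1/k_v!$. Pair their ports, place $m-n$ further vertices in order along the links, and add a forest rooted at the core. Each connected simple graph receives total weight one. It therefore suffices to work in this model, provided that its outcome is connected and simple with probability $1-o(1)$.

Put $l=2E-3n=2\beta-2-n$ and $f(x)=\sum_{i\ge0}x^i/(i+3)!$. The total weight for given $n$ and $m$ is
\[
\frac{V!}{(V-m)!\,n!}\;\big([x^l]f^n\big)\;(2E-1)!!\,\binom{m+\beta-2}{E-1}\;mV^{V-m-1}.
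\]

\emph{The size of the core.} Increasing $m$ by one multiplies this weight by
\[
\Big(1-\frac mV\Big)\Big(1+\frac1m\Big)\Big(1+\frac{E-1}{m-n+1}\Big).
\]
Let $m_0=\sqrt{\beta V}$. The factor is at least $1+\beta/m_0$ for $m\le m_0/2$, and at most $1-\beta/m_0$ for $m\ge4m_0$. Hence $m_0/4\le m\le5m_0$ with probability $1-O({\rm e}^{-c\beta})$. In particular $\beta\ll m\ll V$.

\emph{The valences.} Fix such an $m$. We have $f\le{\rm e}^x/6$ coefficientwise. The weight for a given $l$ is thus at most $(24\beta^2/m)^l/l!$ times the weight for $l=0$. So $l\le\beta/2$ with probability $1-o(1)$.

Put $a_i=[x^i]f^{n-1}$. Since $f'\ge f/4$ coefficientwise, $a_{i-1}\le4ia_i/(n-1)\le2a_i$ for $1\le i\le l$. Now $\PP(k_v=3+i)$ is proportional to $a_{l-i}/(i+3)!$, so it is at most $2^{-i}$. Consequently $\beta^{-1}\sum_vk_v^{K+2}$ is bounded in probability. We condition on the valences, and assume that this quantity is at most a constant $C_0$.

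\emph{The trees.} The forest is encoded by a Pr\"ufer sequence with $V-m-1$ independent uniform entries and one last entry in the core. The number of children of a vertex is its number of occurrences. If $c_i$ counts the occurrences of $i$ among the uniform entries, then for $r_i\ge0$
\[
\E\prod r_i^{c_i}\le\prod\exp\Big(\frac{V-m-1}{V}(r_i-1)\Big).
\]
At a junction use $d_v^K\le Ck_v^K2^{c_v}$. At an interior vertex of a link use
\[
{\rm e}^{-\mathbf 1\{c_i\ge1\}/K}={\rm e}^{-1/K}+(1-{\rm e}^{-1/K})\mathbf 1\{c_i=0\}.
\]
Let $j_e$ be the number of vertices placed on $e$. For an absolute $q<1$ we obtain
\[
\E\big[w_K(\gamma)\mid\text{core}\big]\le\prod_{v\in\gamma}Ck_v^K\prod_{e\in\gamma}q^{j_e}.
\]
The $j_e$ form a uniform composition of $m-n$ into $E$ parts. Any $r<E$ of them take prescribed values with probability at most $(E/(m-n))^r$. So each link of $\gamma$ contributes a factor $\chi=O(\beta/m)=o(1)$. In particular $\E\,{\rm e}^{-\ell_e/K}\le\chi$, and hence $\E\varepsilon\to0$.

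\emph{Paths and cycles.} Any $r\le n$ prescribed pairs of ports occur in the pairing with probability at most $(2\beta-1)^{-r}$. A path or a cycle passes through $v$ in at most $k_v^2$ ways. Therefore
\[
\E W+\E Z\le C\sum_{r\ge0}(CC_0)^{r+1}\chi^r=O(1).
\]

\emph{Simplicity and connectedness.} By the same count, the expected number of cycles of the kernel with at most two links is $O(1)$. The graph is simple unless one of these links has $j_e\le1$, which has probability $O(\chi)$.

A set of junctions with $2a\le E$ ports is paired within itself with probability $\binom Ea/\binom{2E}{2a}\le\binom Ea^{-1}$. Such a set has at most $2a/3$ elements, and $n\le2E/3$. The usual entropy bounds on binomial coefficients show that the kernel is disconnected with probability at most
\[
\sum_{1\le a\le E/2}\sqrt{8a}\,(a/E)^{a/3}=o(1).\qquad\Box
\]

\section*{Appendix A}

Here we prove Lemma~\ref{basic}.

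(a) The transfer matrix of the link is $\mathcal T=O_\ell M_\ell\cdots O_1M_1O_0$. The $O_i$ are independent uniform rotations, and $M_i=\big(\begin{smallmatrix}1&0\\-q_i&1\end{smallmatrix}\big)$. Each tree contributes a standard Cauchy variable to $q_i$, because its first bond has a uniform phase. So the $q_i$ are independent, and $\PP(|q_i|\ge1)\ge1/2$. The transmission is $t_e=2/(\|\mathcal T\|+\|\mathcal T\|^{-1})$, which gives the first claim.

For a fixed unit vector $n_0$, the norm $|\mathcal Tn_0|$ is a product of independent factors $|M_in_i|$, with $n_i$ uniform on the circle. Since $\det M_i=1$, the mean of $|M_in_i|^{-2}$ over $n_i$ is $1$. The mean of $|M_in_i|^{-1/2}$ is therefore at most $1$. For $|q_i|\ge1$ it is bounded away from $1$, because it is continuous in $q_i$, strictly less than $1$, and tends to $0$ at infinity. This gives the second claim.

For $|q_i|\ge1$ we have $\|M_i\|>1.6$. Consider the directions within $\pi/12$ of the expanding axis of $M_i$, and those within $\pi/12$ of the contracting axis. Each set has probability $1/6$, and the values of $\log|M_in_i|$ on the two sets differ by more than $1/2$. So each term $\log|M_in_i|$ lies in a given interval of length $1/2$ with probability at most $11/12$. By the Kolmogorov--Rogozin inequality \cite{Rog}, their sum does so with probability at most $C(1+\ell)^{-1/2}$. Finally, given $\|\mathcal T\|$, we have $|\mathcal Tn_0|\ge\|\mathcal T\|/2$ with probability at least $2/3$. This gives the third claim.

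(b) Let $F$ be analytic in the unit disc, with $\operatorname{Re}F\ge0$. Then $|F|^{1/2}\le\sqrt2\operatorname{Re}F^{1/2}$. So the mean of $|F|^{1/2}$ over the circle is at most $\sqrt2\,|F(0)|^{1/2}$. Apply this to $F(\lambda)=f^*(1-\lambda Y)^{-1}f$ and polarize.

(c) Let $r,r'$ be the diagonal entries of $S^o$. The eigenvalues of $JS^o$ differ by $2\sqrt{rr'}$, which has modulus $2|r|$. If an end of $o$ is a leaf, then $|r|=1$. Otherwise choose two other bond ends at the first end of $o$, and multiply the factors ${\rm e}^{i\theta_j}$ of their bonds by $\lambda$. Then $r=P_1(\lambda)/P_2(\lambda)$, where the polynomials have degree at most four, $P_2(0)=1$, and $|P_2|\le16$ on the circle.

At $\lambda=0$ the two bond ends act as leads. The logarithmic derivative $m$ seen from $o$ then has imaginary part at least $2$, so
\[
|P_1(0)|=\Big|\frac{i-m}{i+m}\Big|\ge\frac13 .
\]
Factorize $P_1=P_1(0)\prod(1-\lambda\nu_i)$. Each factor is less than $s$ in modulus with probability at most $Cs$. Hence $\PP(|r|<s)\le Cs^{1/4}$. The argument also applies when a good link has $t_e=0$, since such a link contains none of these bonds.

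(d) The inverse in question is a block of the inverse of a principal submatrix $H'$ of $H$ which does not involve $\theta_o$. Add to all the $\theta_j$ a common number in the upper half plane. The contribution of each bond to $H$ has the eigenvalues $\cot(\theta_j/2)$ and $-\tan(\theta_j/2)$, so the imaginary part of $H'$ becomes negative definite. At $i\infty$, $H'$ tends to $-i$ times the diagonal matrix of the valences. The argument of (b) now applies to $-if^TH'^{-1}f$ for real $f$. $\Box$

\end{document}
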